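# A note on nef cones of symmetric products below the gonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the nef cone of the symmetric product $C_d$ of a very general $k$-gonal curve of genus $g$ whenever $d<k$ and $(d-1)(g+2k-3)\ge 4(k-1)^2$. The cone is cut out by the small diagonal and by the curve of divisors contained in fibres of the gonal pencil. For large $d$, this range is optimal up to a factor $9/8$. We also treat the very general curve of odd genus $2d-1\ge17$, where we locate the unknown edge of the nef cone of $C_d$ to within $4/d^3$.

---

The symmetric product $C_d$ of a smooth projective curve $C$ of genus $g$ carries two natural divisor classes: the ample class $x$ of $p+C_{d-1}$, and the pullback $\theta$ of the theta divisor. For the very general curves considered here they span $N^1(C_d)$. One edge of the nef cone is then spanned by $dg\,x-\theta$, which is orthogonal to the small diagonal [P]. The other is spanned by $\theta-\tau_dx$, where
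$$\tau_d=\tau_d(C)=\max\{t:\ \theta-tx \text{ is nef}\}.$$
This number vanishes exactly when $d$ is at least the gonality of $C$, so the problem is to find it below the gonality. The case $d=2$ has been much studied, beginning with Kouvidakis [K]. For $d\ge3$ little is known (see the introduction to [BKLV]). The main result is Pacienza's theorem [P] that $\tau_{g/2}=2$ for the general curve of even genus.

Here we solve the problem in a range where $g$, $d$ and the gonality all vary. For $C$ very general of gonality $k$, we show (Corollary 5) that
$$\tau_d=\frac{g(k-d)}{k-1}\qquad\text{if}\qquad 1+\frac{4(k-1)^2}{g+2k-3}\le d\le k-1 .$$
In particular $\tau_{k-1}=g/(k-1)$ for all $k\ge6$ and $g\ge 2k+4$; Pacienza's theorem is this formula for $g=2k-2$. When $g\ge(k-1)^2$ the result follows formally from the case $d=2$, so its content lies in the region between $g\approx2k$ and $g\approx k^2$. The proof puts $C$ on an elliptic K3 surface $S$. The relevant class extends to the Hilbert scheme $S^{[d]}$. It need not be nef there, but its base locus consists of subschemes having many points on one elliptic fibre, and these points can be split off inductively.

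We then consider the very general curve of odd genus $g=2d-1$, for which $d$ is again one less than the gonality. Now the minimal pencils move, and no single pencil accounts for the edge of the cone. By degenerating to a cuspidal rational curve, where everything can be written in terms of pairs of polynomials, we find (Theorem 9) that for $d\ge9$
$$2-\frac2d\ \le\ \tau_d\ \le\ \frac{d+4-\sqrt{d^2+8}}2\ <\ 2-\frac2d+\frac4{d^3}.$$
In this case we do not obtain the exact value.

We work over $\mathbb C$. We use freely that a class which is nef on one fibre of a projective family over an irreducible base is nef on the very general fibre. Put
$$N=d-1,\qquad G=g-1,\qquad \delta=(g+d-1)x-\theta .$$
Thus $\delta$ is half the class of the diagonal, and it pulls back to $\sum_{i<j}\Delta_{ij}$ on $C^d$. A map from a smooth projective curve $T$ to $C_d$ is the same as a relative effective divisor $\mathcal D\subset C\times T$. We write $x(\mathcal D)$ and $\delta(\mathcal D)$ for the degrees of $x$ and $\delta$ on $T$. After a finite base change $\mathcal D$ is a sum of graphs, which shows that
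$$\delta(\mathcal D_1+\mathcal D_2)=\delta(\mathcal D_1)+\delta(\mathcal D_2)+\mathcal D_1\cdot\mathcal D_2. \tag{1}$$

We begin with what can be read off from the pencil alone. Set
$$\mu=\frac{g+k-1}{k-1}.$$

**Lemma 1.** *Let $f:C\to\mathbb P^1$ be simply branched of degree $k$, with $g\ge1$.*

*(i) Let $u:T\to\mathbb P^1$ have degree $\xi\ge0$, and put $\mathcal A=(f\times u)^*\Delta\subset C\times T$. If $\mathcal D\le\mathcal A$ is effective of degree $s$ over $T$, then*
$$x(\mathcal D)=s\xi/k,\qquad \delta(\mathcal D)=\mu(s-1)\,x(\mathcal D).$$

*(ii) The class $nx-\delta$ is nef on $C_d$ if $n\ge(d-1)\max(k,\mu)$.*

*Proof.* (i) If $u$ is constant then so is $\mathcal D$, and all the numbers vanish. Otherwise we may assume that $T$ dominates the Galois closure of $f$, whose group is $S_k$. Then $\mathcal A$ is the sum of the graphs of $k$ maps $z_i:T\to C$ of degree $\xi/k$, and the intersection numbers $z_i\cdot z_j$ for $i\ne j$ are all equal. We have
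$$\mathcal A\equiv k(\{p\}\times T)+\xi(C\times\{t\}), \tag{2}$$
so $\mathcal A\cdot z_1=2\xi$, while $z_1\cdot z_1=(2-2g)\xi/k$. Hence $z_1\cdot z_2=2\mu\xi/k$. Since $\mathcal D$ is a sum of $s$ of these graphs, (i) follows.

(ii) The pullback to $C^d$ is a sum of classes pulled back from the products of two factors, so we may assume $d=2$. Let $z_1,z_2:T\to C$ have degrees $e_1,e_2$. If $fz_1\ne fz_2$, then $z_1\cdot z_2\le fz_1\cdot fz_2=k(e_1+e_2)$. If $z_1=z_2$, then $z_1\cdot z_2\le0$. In the remaining case $z_1\cdot z_2=\mu(e_1+e_2)$ by (i). ∎

*Remark 1.1.* Note that
$$\mu(d-1)x-\delta=\theta-\frac{g(k-d)}{k-1}\,x .$$
So (i), with $s=d$, gives $\tau_d\le g(k-d)/(k-1)$. If $g\ge(k-1)^2$ then $\mu\ge k$, and (ii) gives equality. For $d=2$ this is due to Kouvidakis [K].

*Construction 1.2.* From now until Corollary 5, assume $k\ge3$ and $g\ge2k+1$. By surjectivity of the period map there is a K3 surface $S$ with
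$$\operatorname{Pic}S=\mathbb ZH\oplus\mathbb ZE,\qquad H^2=2g-2,\quad H\cdot E=k,\quad E^2=0 .$$
After applying reflections and a sign we may assume that $E$ is nef. It then defines an elliptic fibration $\pi:S\to\mathbb P^1$. All fibres $E_u$ are integral, because $E^\perp=\mathbb ZE$.

There are no $(-2)$-classes unless $k\mid g$. In that case the only effective one is $H-(g/k)E$, and it has positive degree on $H$ and on $H-E$. Hence $H$ and $H-E$ are ample. No isotropic class has $H$-degree $1$ or $2$, so $H$ is very ample by Saint-Donat's criterion.

As $H^1(H-E)=0$, the system $|H|$ cuts a complete linear system on each fibre. On a smooth fibre, the divisors of this system with at most $k-2$ distinct points form a subset of codimension $2$. Therefore a general $C\in|H|$ is smooth of genus $g$, and $f=\pi|_C$ is simply branched of degree $k$.

For $d\ge2$ we have $\operatorname{Pic}S^{[d]}=\operatorname{Pic}S\oplus\mathbb Z\delta$, where $\delta=-c_1(\mathcal O^{[d]})$. The classes $H,E,\delta$ restrict on $C_d\subset S^{[d]}$ to $2Gx$, $kx$, $\delta$. Given a rational number $n>0$, put
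$$\alpha=\frac n{2G},\qquad L_y=\alpha H+yE-\delta,$$
$$U=\{Z\in S^{[d]}:\ \operatorname{length}(Z\cap E_u)<\alpha k\ \text{ for all }u\}.$$
Thus $L_0$ restricts to $nx-\delta$. ∎

**Lemma 2.** *For $y\gg0$, the stable base locus of $L_y$ is disjoint from $U$.*

*Proof.* Write $\alpha=c/r$ with $c,r$ positive integers. We first construct a rank $r$ bundle $V$ on $S$, with $c_1(V)\in cH+\mathbb ZE$, which is semistable on every fibre.

By Atiyah's classification, the geometric generic fibre carries a semistable bundle of rank $r$ and determinant $cH$. For $m\gg0$ this bundle is an extension of $\mathcal O((c+(r-1)m)H)$ by $\mathcal O(-mH)^{r-1}$. The space of such extensions is defined over the infinite field $\mathbb C(\mathbb P^1)$, and semistability is open. So there is such a bundle on the generic fibre itself.

Extend it to a torsion-free sheaf on $S$. By Langton's theorem [HL, 2.B.1], after modifications along finitely many fibres all its restrictions to fibres are pure and semistable. The resulting sheaf $V$ has depth $2$ at every closed point, hence is locally free. Write $c_1(V)=cH+bE$.

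Now let $Z\in U$, and let $J$ be the ideal of $Z\cap E_u$ in $E_u$. The group $H^1(E_u,V\otimes J)$ is dual to $\operatorname{Hom}(V|_{E_u},J^\vee)$. This vanishes by semistability, since $J^\vee$ is torsion-free of rank one with
$$\chi(J^\vee)=\operatorname{length}(Z\cap E_u)<\alpha k=\chi(V|_{E_u})/r .$$
The surjection $I_Z|_{E_u}\to J$ has kernel of finite length, so $R^1\pi_*(V\otimes I_Z)=0$. Hence $H^1(S,V(yE)\otimes I_Z)=0$ for $y\gg0$, and the tautological bundle $V(yE)^{[d]}$ is globally generated at $Z$.

The open sets on which these bundles are globally generated increase with $y$, so one value of $y$ serves for all of $U$. Finally, $\det V(yE)^{[d]}$ has class $rL_{y+b/r}$. ∎

Next we remove the twist by $E$.

**Lemma 3.** *Suppose that $2\le d\le k-1$, that $n^2>(d-1)(4g+d+1)$, that $\alpha k>2$, and that $b\alpha k\notin\mathbb Z$ for $b=1,\dots,d$. Then the stable base locus of $L_0$ is disjoint from $U$.*

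*Proof.* We use the following result of Bayer and Macrì [BM2, Theorems 1.2 and 12.1]. Let $v=(1,0,-N)$ in the algebraic Mukai lattice of $S$. Identify $v^\perp$ with $\operatorname{Pic}S^{[d]}$ so that $(1,-B,N)$ corresponds to $B-\delta$. Call *walls* the hyperplanes $a^\perp\subset v^\perp$, where $a$ is an integral class with
$$a\ne0,\qquad a^2\ge-2,\qquad 0\le(a,v)\le N .$$
Then the walls cut the big part of the movable cone into the ample cones of the hyperkähler birational models of $S^{[d]}$.

For real $y\ge0$ the class $L_y$ lies in the positive cone, because $n^2>4GN$. We claim that it lies on no wall. Suppose it lies on the wall of $a=(r,-M,s)$, and put $B=\alpha H+yE$. Then
$$B\cdot M=rN+s,\qquad (a,v)=rN-s,\qquad 2rs\le M^2+2,$$
and therefore
$$\Phi:=(B\cdot M)^2-2NM^2\le N(N+4). \tag{3}$$
Write $M=cH+bE$. If $M=0$, then $(a,v)=2rN$, which forces $a=0$. If $c=0$ and $b\ne0$, then $B\cdot M=b\alpha k$ is an integer, and $|b|\le d$ by (3). This was excluded.

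Since $\Phi$ is even in $M$, it remains to contradict (3) for $c\ge1$. With $h=bk/c$ we have
$$\Phi/c^2=\big(\alpha(2G+h)+yk\big)^2-4N(G+h).$$
If $h\le-2G$, this is at least $4NG>N(N+4)$. If $h>-2G$, we drop the term $yk$ and use $n^2>N(4G+N+6)$ to get
$$\frac{\Phi}{Nc^2}>(N+6)\Big(1+\frac h{2G}\Big)^2+\frac{h^2}G\ \ge\ N+6+\frac{h(N+6+h)}G. \tag{4}$$
Recall that $N+6\le k+4$ and $G\ge2k$.

The last fraction in (4) is always at least $-(N+6)^2/4G\ge-(N+6)/2$. So for $c\ge2$ we get $\Phi>2N(N+6)$.

For $c=1$ we have $h=bk$. The fraction is then nonnegative if $b\ge0$ or $b\le-3$. It is at least $-2$ if $b=-1$, and at least $-1$ if $b=-2$. So $\Phi>N(N+4)$, and the claim is proved.

Since $\alpha k>2$, the complement of $U$ maps into the locus of divisors with a triple point under the equidimensional map $S^{[d]}\to\operatorname{Sym}^d\mathbb P^1$. Hence it has codimension at least $2$, and $L_y$ is movable for $y\gg0$ by Lemma 2. By the claim, $L_y$ and $L_0$ are ample on one and the same birational model $X$. The stable base locus of each is therefore the indeterminacy locus of $S^{[d]}\dashrightarrow X$, and Lemma 2 concludes the proof. ∎

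**Theorem 4.** *Let $C$ be a very general $k$-gonal curve of genus $g\ge2k+1$, with $k\ge3$, and let $1\le d\le k-1$. Then $nx-\delta$ is nef on $C_d$ whenever*
$$n\ge\mu(d-1)\qquad\text{and}\qquad n^2\ge(d-1)(4g+d+1). \tag{5}$$

*Proof.* The Hurwitz space is irreducible, so it suffices to treat the curve of Construction 1.2. We use induction on $d$, the case $d=1$ being trivial. As nefness is a closed condition, we may assume that $n$ is rational, that both inequalities in (5) are strict, and that $b\alpha k\notin\mathbb Z$ for $1\le b\le d$.

If $\alpha k\le2$, then $n^2>4GN\ge nkN$. So $n>kN$ and Lemma 1(ii) applies.

Assume then that $\alpha k>2$, and let $\mathcal D\subset C\times T$ define a curve in $C_d$. If this curve meets $U$, then $nx-\delta$ has nonnegative degree on it by Lemma 3. If not, then after a base change there is a map $u:T\to\mathbb P^1$, possibly constant, such that
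$$\mathcal D_1=\min(\mathcal D,\mathcal A),\qquad \mathcal A=(f\times u)^*\Delta,$$
has degree $s>\alpha k$ over $T$.

If $s=d$ we are done by Lemma 1(i), so let $s\le N$. Then
$$s^2>\frac{n^2k^2}{4G^2}>\frac{Nk^2}G\ge\frac{sk^2}G,$$
and hence
$$k/s<G/k<\mu. \tag{6}$$

The divisors $\mathcal D_2=\mathcal D-\mathcal D_1$ and $\mathcal A-\mathcal D_1$ are effective and have no common component. So by (2) and Lemma 1(i),
$$\mathcal D_1\cdot\mathcal D_2\le\mathcal A\cdot\mathcal D_2=k\,x(\mathcal D_2)+(d-s)\frac ks\,x(\mathcal D_1).$$
Combining this with (1), (6) and Lemma 1(i), we get
$$nx(\mathcal D)-\delta(\mathcal D)\ \ge\ \big(n-\mu(d-1)\big)x(\mathcal D_1)+\big((n-k)x(\mathcal D_2)-\delta(\mathcal D_2)\big).$$
The first term is nonnegative. So is the second, by induction, once we check (5) for the pair $(n-k,\,d-s)$. By (6),
$$n-k>n-\mu s\ge\mu(d-s-1).$$
Moreover $2nk=4G\alpha k<4Gs$, so
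$$(n-k)^2>N(4g+d+1)-4Gs\ge(N-s)(4g+d-s+1).$$
This completes the induction. ∎

**Corollary 5.** *Let $C$ be a very general $k$-gonal curve of genus $g$, and suppose that*
$$2\le d\le k-1,\qquad (d-1)(g+2k-3)\ge4(k-1)^2 .$$
*Then the nef cone of $C_d$ is spanned by*
$$dg\,x-\theta\qquad\text{and}\qquad\theta-\frac{g(k-d)}{k-1}\,x .$$

*Proof.* The hypotheses force $g\ge2k+4$. The Jacobian of $C$ has Picard number $1$, as one sees by specializing to a very general hyperelliptic curve. So $x$ and $\theta$ span $N^1(C_d)$.

By Remark 1.1, we need only check the second inequality in (5) for $n=\mu N$. It reads $N(\mu^2-1)\ge4g+2$, and indeed
$$N(\mu^2-1)=\frac{Ng(g+2k-2)}{(k-1)^2}\ge4g+\frac{4g}{g+2k-3}\ge4g+2 .\qquad∎$$

*Remark 5.1.* A lower bound on $d$ of this size is necessary. Poincaré's formula $\theta^ix^{d-i}=g!/(g-i)!$ shows that $(\theta-tx)^d/d!$ is the Laguerre polynomial $L_d^{(g-d)}(t)$. Its zeros are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $g-d+2i-1$ ($1\le i\le d$) and off-diagonal entries $\sqrt{i(g-d+i)}$ ($1\le i<d$). The number $\tau_d$ is at most the least eigenvalue. Testing on the vector with alternating entries $\pm1$ in the last $\lceil\sqrt d\,\rceil$ places and zeros elsewhere, we get
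$$\tau_d\le g+d-1-2\sqrt{gd}\,(1-d^{-1/2})^2$$
for every curve with $g\ge d$. So the formula of Corollary 5 can hold only if
$$d\ \ge\ (1-d^{-1/2})^4\,\frac{4g(k-1)^2}{(g+k-1)^2}.$$
For $g\ge2k+4$, our bound $4(k-1)^2/(g+2k-3)$ exceeds the last fraction by a factor of at most $9/8$. This factor tends to $1$ as $g/k\to\infty$.

*Remark 5.2.* Specialization to curves on K3 surfaces goes back to Lazarsfeld [L], and it enters [P] through Voisin's work on syzygies. The elliptic surfaces of Construction 1.2 were used to produce $k$-gonal curves by Knutsen [Kn]. Farkas, Feyzbakhsh and Rojas [FFR] combine them with stability conditions to study the Brill–Noether theory of such curves.

We turn now to odd genus. For the rest of the paper
$$g=2d-1,\qquad d\ge9,\qquad m=d+1,$$
and $\Sigma\subset C_d$ is the locus of divisors $D$ with $h^0(D+p)\ge2$ for some $p\in C$. By a *K3 curve* we mean a smooth curve $C\in|H|$ satisfying Petri's condition, on a K3 surface $S$ with $\operatorname{Pic}S=\mathbb ZH$ and $H^2=2g-2=4N$. By [L], the general member of $|H|$ is such a curve. A K3 curve has gonality $m$.

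**Lemma 6.** *Let $C$ be a K3 curve and let $1\le t\le2$. Then $\theta-tx$ has nonnegative degree on every irreducible curve of $C_d$ not contained in $\Sigma$.*

*Proof.* Let $\beta=-\frac23H$, and let $\omega$ be a positive multiple of $H$ with $\omega^2>(2N-12)/9$. Consider Bridgeland's tilt of the category of coherent sheaves at the slope of $\beta$, with central charge
$$\mathcal Z(r,cH,s)=-s-\frac{8N}3c-qr+i\,\frac{\omega\cdot H}3(3c+2r),\qquad q=\frac{8N}9-\frac{\omega^2}2 .$$
This is a stability condition provided no spherical sheaf has charge in $\mathbb R_{\le0}$ [B]. A spherical sheaf with real charge has rank $r\ge3$ and charge $(r^2\omega^2-2)/2r>0$, so the proviso holds. Ideal sheaves $I_Z$, of class $v=(1,0,-N)$, are stable for $\omega^2\gg0$.

Suppose that an object of class $v$ is strictly semistable. Since $3c+2r=2$ for $v$, it has exactly two stable factors, each with $3c+2r=1$. Their classes are
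$$a=(r,-jH,s),\qquad b=(1-r,\,jH,\,-N-s),\qquad r=\frac{3j+1}2,$$
with $j$ odd and positive. Equality of phases and the inequalities $a^2,b^2\ge-2$ give
$$\frac{\omega^2}2=\frac{N+2s}{3j}-\frac{8N}9,\qquad s\le\frac{2Nj^2+1}r,\qquad N+s\le\frac{2Nj^2+1}{r-1}.$$
For $j\ge3$ these imply $\omega^2\le(2N+9)/90$, which is impossible as $N\ge8$. For $j=1$ they give $\omega^2=(12s-10N)/9$ with $s\le N$. So in our range the only wall is
$$\omega^2=2N/9,\qquad a=(2,-H,N),\qquad b=(-1,H,-2N).$$
Here $a^2=b^2=0$ and $(a,b)=N$.

Fix a rational $\omega$ with $(2N-12)/9<\omega^2<2N/9$. Let $U'\subset S^{[d]}$ be the open set where $I_Z$ is stable for this $\omega$. If $Z\notin U'$, then on the wall there is an exact sequence $0\to A\to I_Z\to Q\to0$ in the tilted category, with $A$ and $Q$ stable. Comparing phases above the wall shows that $A$ has class $a$. The objects $A$ and $Q$ each move in a $2$-dimensional family, and $\operatorname{ext}^1(Q,A)=N$. Hence the complement of $U'$ has dimension at most $N+3\le2d-2$.

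Next we identify $Q$, using that it has no subobject of phase $1$. Since $Q$ has negative rank, $\mathcal H^{-1}(Q)[1]$ is a nonzero subobject, so it accounts for all of $\operatorname{Im}\mathcal Z(Q)$. Thus $\mathcal H^0(Q)$ has finite length. The sheaf $\mathcal H^{-1}(Q)$ is reflexive, since otherwise the cokernel of its inclusion in its double dual would be a subobject of $Q$ of phase $1$. So $\mathcal H^{-1}(Q)=\mathcal O(-H)$, and the class $b$ then shows that $\mathcal H^0(Q)$ has length $1$. The cohomology sequence becomes
$$0\to\mathcal O(-H)\to A\to I_{Z'}\to0,$$
where $Z'\supset Z$ has length $d+1$. This does not split, because $A$ lies in the tilted category. Hence $H^1(I_{Z'}(H))\ne0$.

If moreover $Z\subset C$, then $Z$ imposes independent conditions on $|H|$, since $C$ has no $g^1_d$. So every member of $|H|$ through $Z$ contains $Z'$. In particular $Z'\subset C$, and $h^0(\mathcal O_C(Z'))=2$. We conclude that $C_d\setminus U'\subset\Sigma$.

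By [BM1, Theorem 1.3], the moduli space of stable objects of class $v$ is projective and carries an ample determinant $\mathbb Q$-line bundle. Its degree on a family $\mathcal E$ over a curve $T$ is a fixed positive multiple of
$$\operatorname{Im}\big(-\mathcal Z(Rp_{S*}\mathcal E)/\mathcal Z(v)\big).$$
The same determinant construction, applied to the universal ideal sheaf, gives a $\mathbb Q$-line bundle $L$ on $S^{[d]}$. Sections over $U'$ extend across codimension $2$, so the stable base locus of $L$ misses $U'$.

Finally, for $\mathcal D\subset C\times T$ the Mukai vector of $Rp_{S*}I_{\mathcal D}$ is
$$\chi(\mathcal O_T)\,v-\big(0,\ x(\mathcal D)H,\ -\delta(\mathcal D)\big).$$
Substituting, we find that $L|_{C_d}$ is a positive multiple of
$$\Big(\frac{17N}6+\frac{3\omega^2}4\Big)x-\delta=\theta-tx,\qquad t=1+\frac N6-\frac{3\omega^2}4 .$$
As $\omega$ varies, these values of $t$ are dense in $[1,2]$. ∎

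It remains to study $\Sigma$. If $C$ satisfies Petri's condition, then $W=W^1_m(C)$ is a smooth curve parametrizing complete base-point-free pencils, and $\Sigma$ is the image of
$$C\times W\to C_d,\qquad (p,A)\mapsto|A-p| .$$
Let $F$ be the class of $\{o\}\times W$, where $o\in C$. Let $\Theta$ and $\Theta'$ be the pullbacks of the theta divisor under $(p,A)\mapsto A$ and $(p,A)\mapsto A+p$. Put
$$\gamma=gF+\Theta-\Theta'. \tag{7}$$

**Lemma 7.** *On $C\times W$ we have $\gamma\cdot F=\gamma\cdot\Theta=0$ and $\gamma^2=-2F\cdot\Theta$, and*
$$\theta-tx=(g-td)F+\Big(1-\frac{2t}m\Big)\Theta-(t-1)\gamma .$$

*Proof.* Let $\mathcal P$ be the Poincaré bundle on $C\times W$, trivial on $\{o\}\times W$. The theta class is minus the class of the determinant of cohomology of a family normalized at $o$. The sequences comparing $A$ with $A(\pm p)$ then show that $\gamma$ is the mixed Künneth component of $c_1(\mathcal P)$. Thus
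$$c_1(\mathcal P)=mF+\gamma,\qquad \theta=gF+\Theta+\gamma .$$
Grothendieck–Riemann–Roch gives $\gamma^2=-2F\cdot\Theta$.

Let $\mathcal V$ be the rank $2$ bundle with fibres $H^0(A)$, and put $\epsilon=-c_1(\mathcal V)$. The evaluation map $\mathcal V\to\mathcal P$ is surjective. So $c_2(\mathcal V^\vee\otimes\mathcal P)=0$, which says that $\epsilon=2\Theta/m$. The kernel of evaluation is spanned by the section vanishing at $p$, and its dual has class $mF+\gamma+\epsilon$. This section vanishes at $o$ along a divisor of class $x+F$. Hence $x=dF+\gamma+2\Theta/m$, and the formula follows. ∎

For $t=2-2/d$, Lemma 7 says that $d(\theta-tx)$ pulls back to
$$\Lambda=(d-4)(F+\Theta-\gamma)+2\Big(2F+\frac4m\Theta-\gamma\Big). \tag{8}$$

**Lemma 8.** *There is a K3 curve $C$ for which $\Lambda$ is nef on $C\times W$.*

*Proof.* Take an elliptic K3 surface of Picard number $2$ with a section $\sigma$. The sum of $\sigma$ and $g$ distinct smooth fibres is a stable curve of genus $g$ in a primitive ample class. This class has no higher cohomology, so the curve deforms with the polarized surface. We obtain a one-parameter family of stable curves whose very general member is a K3 curve. Contracting the elliptic tails to cusps [S] gives a family $\mathcal C\to B$ whose special fibre $C_0$ is rational with $g$ cusps. After a base change it has a section $o$ in the smooth locus.

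Let $\bar J^m$ and $\bar J^{m+1}$ be the relative compactified Jacobians. They are projective over $B$ with irreducible fibres [AK], and the determinant of cohomology extends the theta classes to them. Let $\mathcal W\subset\bar J^m$ be the closure of the curves $W$ of the general fibres. The map
$$\mathcal C\times_B\mathcal W\dashrightarrow\bar J^{m+1},\qquad(p,A)\mapsto\mathcal Hom(I_p,A),$$
is regular except possibly where $p$ is a cusp and $A$ is not locally free at $p$. Let $\mathcal X$ be the closure of its graph. Formulas (7) and (8) define $\Lambda$ on $\mathcal X$, and it suffices to show that $\Lambda$ is nef on the special fibre $\mathcal X_0$.

Choose a coordinate $z$ on the normalization of $C_0$, with the cusps at finite points $p_1,\dots,p_g$. A point $(u_j)\in(\mathbb P^1)^g$ defines a torsion-free sheaf of degree $m$ on $C_0$, namely the sheaf of sections $Y$ of $\mathcal O_{\mathbb P^1}(m)$ with
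$$Y'(p_j)=u_jY(p_j),\qquad j=1,\dots,g.$$
For $u_j=\infty$ the condition is $Y(p_j)=0$. The sheaf is locally free at the $j$-th cusp exactly when $u_j\ne\infty$. The resulting map $(\mathbb P^1)^g\to\bar J^m_0$ is surjective, and the defining sequence of the sheaf shows that the theta class pulls back to $\mathcal O(1,\dots,1)$. Adding the point $z=R$ to the sheaf replaces $u_j$ by $u_j+1/(p_j-R)$.

Let $\tilde W$ be a smooth curve mapping to $(\mathbb P^1)^g$ and dominating a component of $\mathcal W_0$. The sheaves it parametrizes have $h^0\ge2$. So $\tilde W$ carries a family $V$ of pencils of polynomials of degree at most $m$ satisfying the conditions above. The Wronskian of $V$ is a nonzero section of $\mathcal O(2m-2)=\mathcal O(g+1)$ vanishing at every $p_j$. It therefore has one further zero $w\in\mathbb P^1$.

Since the Wronskian has at most a double zero at $p_j$, some member of $V$ vanishes to order less than $2$ there. Hence $V$ determines $(u_j)$, and so $V$ is nonconstant. The Wronski map is finite on the Grassmannian, so $w$ is a nonconstant function on $\tilde W$. Put
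$$u=Y'(w)/Y(w),$$
which is independent of the general member $Y\in V$.

A base point of $V$ is a multiple zero of the Wronskian. It can therefore only be a cusp $p_j=w$, with vanishing orders $(1,2)$, and this happens exactly at the poles of $u_j$. Call these points of $\tilde W$ *special*; there are finitely many. Near a special point, translate $z$ so that $p_j=0$. As the Wronskian vanishes at $0$, the pencil has a basis
$$Y_1=-b+z+O(z^3),\qquad Y_2=z^2+O(z^3),$$
where the function $b$ vanishes at the special point. The Wronskian is $-2bz+(1+O(b))z^2+\cdots$, and therefore
$$u_j=-1/b,\qquad w=2b+O(b^2),\qquad u=1/b+O(1). \tag{9}$$
At all other points $u$ is regular, and $uw$ takes the value $m$ at the poles of $w$. The residue theorem for $u\,dw$ now gives
$$2\sum_j\deg u_j=m\deg w. \tag{10}$$

We now test $\Lambda$ on a curve in $\mathcal X_0$, using the same letters for classes and for their degrees. If the curve is contracted in $C_0\times\mathcal W_0$, then $F=\Theta=0$ and $\gamma=-\Theta'\le0$, so $\Lambda\ge0$.

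Otherwise it is dominated by a smooth curve $T$ mapping to some $\mathbb P^1\times\tilde W$, with first coordinate $R$. On $T$ we have
$$F=\deg R,\qquad\Theta=\sum_j\deg u_j=\frac m2\deg w,$$
$$\gamma=\sum_j\Big(\deg R+\deg u_j-\deg\Big(u_j+\frac1{p_j-R}\Big)\Big),$$
where the constant $\infty$ has degree $0$. We claim that
$$\gamma\le F+\Theta\qquad\text{and}\qquad\gamma\le2(\deg R+\deg w), \tag{11}$$
unless $R=w$ identically. By (8) and (10), these inequalities give $\Lambda\ge0$.

If $R$ is constant, then $\gamma$ is $0$ or one of the $\deg u_j$, and $\deg u_j\le\deg w$ by (9). If $w$ is constant, then $\gamma$ is $0$ or $\deg R$. In both cases (11) holds. So let $R$ and $w$ be nonconstant and distinct. Taking $\infty$ to be a general point of the line, we may assume that they have no common pole.

Compute $\gamma$ by counting poles. Only points of $T$ which lie over a special point and satisfy $R=p_j$ contribute. In the notation of (9), with $i=\operatorname{ord}b$ and $l=\operatorname{ord}R$, the contribution of such a point is
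$$c=\min\big(\operatorname{ord}(R+b),\ i+l\big).$$
It satisfies $c\le2\min(i,l)\le2\operatorname{ord}(R-w)$. Summing gives the second inequality in (11).

For the first, consider the function
$$\varphi=u\,(w-R)-3 .$$
It is not identically zero, since it takes the value $m-3$ at the poles of $w$. At a contributing point, (9) gives
$$\varphi=-\frac{R+b}b+O(b)+O(R),$$
so $\operatorname{ord}\varphi\ge c-i$. At any other point, $\operatorname{ord}\varphi\ge-i-\rho$, where $\rho$ is the order of pole of $R$, and $i=0$ if the point does not lie over a special point. The orders of $\varphi$ sum to zero, so $0\ge\gamma-\Theta-F$. This proves (11).

Finally, suppose that $R=w$. Then $R+b=3b+O(b^2)$ at every special point, so $\gamma=\Theta=\frac m2\deg w$. Now (8) gives
$$\Lambda=(d-4+8-m)\deg w=3\deg w>0.\qquad∎$$

**Theorem 9.** *Let $C$ be a very general curve of genus $2d-1$, with $d\ge9$. Then*
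$$2-\frac2d\ \le\ \tau_d(C)\ \le\ \frac{d+4-\sqrt{d^2+8}}2\ <\ 2-\frac2d+\frac4{d^3}.$$

*Proof.* For the curve of Lemma 8, the class $\theta-(2-2/d)x$ has nonnegative degree on curves in $\Sigma$ by that lemma, and on all other curves by Lemma 6. It is therefore nef for the very general curve.

For the upper bound, Lemma 7 gives, on $C\times W$,
$$(\theta-tx)^2=2\,\frac{d-1}{d+1}\,\big(t^2-(d+4)t+2d+2\big)\,F\cdot\Theta .$$
This must be nonnegative for all $t\le\tau_d$. So $\tau_d$ is at most the smaller root of the quadratic. The last inequality follows from $\sqrt{1+y}>1+y/2-y^2/8$ with $y=8/d^2$. ∎

*Remark 9.1.* A single pencil gives only $\tau_d\le2-1/d$. For earlier work on the odd genus case, see [P] and Mustopa [M]. The upper bound in Theorem 9 is a routine computation, and the new point is the lower bound. The use of cuspidal rational curves and their Wronskians is due to Eisenbud and Harris [EH]. Degeneration to singular curves was applied to the nef cone of $C_2$ by Ross [R].

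*Remark 10.* Some cases with $d$ one less than the gonality remain open. We have not decided whether the irrational upper bound in Theorem 9 is attained. Also, for $k\ge6$, the five genera $2k-1\le g\le2k+3$ lie between Pacienza's theorem and Corollary 5, and are not covered by either.

## References

[AK] A. Altman, S. Kleiman, *Compactifying the Picard scheme*, Adv. Math. 35 (1980); and, with A. Iarrobino, *Irreducibility of the compactified Jacobian*, in Real and Complex Singularities (Oslo 1976).

[B] T. Bridgeland, *Stability conditions on K3 surfaces*, Duke Math. J. 141 (2008).

[BKLV] F. Bastianelli, A. Kouvidakis, A. F. Lopez, F. Viviani, *Effective cycles on the symmetric product of a curve, I: the diagonal cone*, arXiv:1711.07722.

[BM1] A. Bayer, E. Macrì, *Projectivity and birational geometry of Bridgeland moduli spaces*, J. Amer. Math. Soc. 27 (2014).

[BM2] A. Bayer, E. Macrì, *MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations*, Invent. Math. 198 (2014).

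[EH] D. Eisenbud, J. Harris, *Divisors on general curves and cuspidal rational curves*, Invent. Math. 74 (1983).

[FFR] G. Farkas, S. Feyzbakhsh, A. Rojas, *Hurwitz–Brill–Noether theory via K3 surfaces and stability conditions*, preprint (2025).

[HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.

[K] A. Kouvidakis, *Divisors on symmetric products of curves*, Trans. Amer. Math. Soc. 337 (1993).

[Kn] A. L. Knutsen, *Gonality and Clifford index of curves on K3 surfaces*, Arch. Math. 80 (2003).

[L] R. Lazarsfeld, *Brill–Noether–Petri without degenerations*, J. Differential Geom. 23 (1986).

[M] Y. Mustopa, *Residuation of linear series and the effective cone of $C_d$*, Amer. J. Math. 133 (2011).

[P] G. Pacienza, *On the nef cone of symmetric products of a generic curve*, Amer. J. Math. 125 (2003).

[R] J. Ross, *Seshadri constants on symmetric products of curves*, Math. Res. Lett. 14 (2007).

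[S] D. Schubert, *A new compactification of the moduli space of curves*, Compositio Math. 78 (1991).
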